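\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rems*}{Remarks}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\ck}{{\mathcal K}_{\mathcal N}}
\newcommand{\cj}{{\mathcal J}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\comp}{{\mathbb C}}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Emb}{\operatorname{Emb}}
\begin{document}

\title[Breuer-Fredholm modules over $II_1$ factors]
{BREUER-FREDHOLM MODULES OVER $II_1$ FACTORS, SPECTRAL FLOW AND THE JONES INDEX}
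\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spectral flow and the JLO cocycle attach real numbers to a Breuer-Fredholm
module. We find all the homotopy invariants of such a module when the algebra
being represented is a $II_1$ factor. For $II_1$ factors $M$ and $N$ with
separable preduals, Kasparov's group $KK^0(M,N)$ is the Grothendieck group of
unitary conjugacy classes of embeddings of $M$ in amplifications of $N$, and
$KK^1(M,N)=0$. We deduce that $KK$-equivalent $II_1$ factors are isomorphic up
to amplification and finite index, although all $II_1$ factors have the same
$K$-theory. An $E_8$ subfactor shows that the finite index cannot be dispensed
with. We also express the type $II$ spectral flow of a loop that essentially
commutes with $M$ in terms of integer intersection numbers.
\end{abstract}

\maketitle

\section{\bf INTRODUCTION}

The spectral flow of Atiyah and Lusztig \cite{APS} counts eigenvalues crossing
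zero. In a type $II_\infty$ factor it has a real-valued analogue \cite{Ph}.
Following an idea of Singer and Getzler \cite{G}, Carey and Phillips \cite{CP}
computed this analogue for $\theta$-summable Breuer-Fredholm modules and
identified it with the pairing between the JLO cocycle and $K$-theory. They
interpreted the result as the Chern character of a semifinite $K$-homology
class. Kaad, Nest and Rennie \cite{KNR} located that class in Kasparov's
$KK$-theory, and $II_1$ factors now serve as the standard model of real
coefficients in $KK$-theory \cite{AAS1,AAS2}.

One then wants to know what the class contains besides its pairing with
$K$-theory. For separable $C^*$-algebras satisfying the universal coefficient
theorem the answer is nothing. A $II_1$ factor $N$ has $K_0(N)=\real$ and
$K_1(N)=0$, so that $KK^i(A,N)=\operatorname{Hom}(K_i(A),\real)$ by \cite{RS}.
See \cite{Sk1} for extensions relative to a semifinite factor, and \cite{HW}
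for recent uniqueness theorems in this setting. Property (T) shows that
$KK$-theory is not always determined by $K$-theory \cite{Sk2}, but that
argument does not compute the groups.

In this paper we compute them when both variables are $II_1$ factors. The
answer is given by Connes' other theory of bimodules, that of correspondences.
Throughout, $M$ and $N$ are $II_1$ factors with separable preduals, and $\cn$
is the $II_\infty$ factor $N\overline\otimes B(\ell^2)$ with trace $\tau$ and
Breuer ideal $\ck$.

\begin{defn*}
A {\bf finite representation} of $M$ is a $*$-homomorphism $\sigma:M\to\cn$
whose dimension $\dim\sigma=\tau(\sigma(1))$ is finite. In other words it is a
unital embedding of $M$ in the amplification $N^t$, where $t=\dim\sigma$. We
write $\Emb(M,N)$ for the Grothendieck group of unitary equivalence classes of
finite representations.
\end{defn*}

\begin{thmA}
The natural map $\Emb(M,N)\to KK^0(M,N)$ is an isomorphism, and $KK^1(M,N)=0$.
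Two finite representations have the same class in $KK^0(M,N)$ if and only if
they are unitarily equivalent.
\end{thmA}

No amenability or rigidity is assumed of either factor. The pairing with
$K$-theory, and the JLO cocycle, record only the dimension of a class. The
class itself remembers the outer automorphisms, the fundamental group and the
fusion ring of $M$. It also remembers $M$ to within finite index. Recall that
$M$ and $N$ are {\bf virtually isomorphic} if $M$ is isomorphic to a subfactor
of finite Jones index in some $N^t$, and {\bf stably isomorphic} if
$M\cong N^t$ for some $t$.

\begin{thmB}
$KK$-equivalent $II_1$ factors are virtually isomorphic. In particular, a
$II_1$ factor which is $KK$-equivalent to the hyperfinite factor is
hyperfinite. The relation of $KK$-equivalence lies strictly between stable
isomorphism and virtual isomorphism.
\end{thmB}

It is stressed in \cite{CP} that type $II$ spectral flow is not an intersection
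number. Our last result shows that intersection numbers return when the
operators commute with a $II_1$ factor, even if only modulo $\ck$.

\begin{thmC}
Let $\pi:M\to\cn$ be a unital $*$-homomorphism whose finite subrepresentations
are direct sums of irreducible ones. Let $\{F_t\}$ be a loop of self-adjoint
Breuer-Fredholm operators which commute with $\pi(M)$ modulo $\ck$. Then
$$sf(\{F_t\})=\sum_\sigma n_\sigma\dim\sigma .$$
Here $\sigma$ runs over the classes of irreducible finite subrepresentations,
and $n_\sigma\in\ints$ is the spectral flow of a canonically associated loop of
ordinary self-adjoint Fredholm operators.
\end{thmC}

Our starting point is the theorem of Popa and R\u{a}dulescu \cite{PR} on
derivations into $\ck$. It extends the theorems of Johnson and Parrott
\cite{JP} and of Popa \cite{Po2} for $B(H)$. From it one passes quickly to a
classification of Breuer-Fredholm modules up to operator homotopy. Two further
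steps are needed for Theorem A. First, the compact operators on a Hilbert
module form a proper subalgebra of $\ck$, and we must implement derivations
inside that subalgebra. Second, along one of Kasparov's homotopies the
representation moves, and it is continuous only pointwise and strictly. The
usual reduction to operator homotopy requires a separable algebra and is not
available. We take both steps by a gliding hump argument in small corners of
$M$. Its ancestor is Elliott's theorem that a pointwise norm convergent
sequence of automorphisms of a von Neumann algebra converges uniformly
\cite{E}. For a related appearance of fusion rings in $KK$-theory, in the case
of conformal nets, see \cite{CCH}.

We should be clear about the limits of these results. They concern Kasparov's
groups as originally defined \cite{K}, and the proofs use infinite sums in $M$
in an essential way. We make no claim about the variant in \cite{AAS2}, which
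is a projective limit over separable subalgebras. Nor do we solve the
classification problem for Breuer-Fredholm modules over a general separable
$C^*$-algebra.

Section 2 fixes the definitions. In Section 3 we refine Breuer's index to an
index with values in $\Emb(M,N)$. Section 4 treats the simpler classification,
that of Breuer-Fredholm modules, and Section 5 proves Theorem A. Theorem B is
proved in Section 6. Theorem C and its consequence for the JLO formula are in
Section 7. The functional analysis is collected in two appendices, which do not
depend on Sections 3 to 7. The gliding hump arguments are in Appendix B.

\section{\bf DEFINITIONS AND NOTATIONS}

\subsection{\bf Two Algebras Of Compact Operators}

We normalize the trace on $\cn$ by $\tau=\tau_N\otimes\operatorname{Tr}$, where
$\tau_N(1)=1$. The Breuer ideal $\ck$ is the norm-closed ideal generated by the
projections of finite trace \cite{B}. Every projection in $\ck$ has finite
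trace. We write $\|\cdot\|_{ess}$ for the norm in $\cn/\ck$.

Let $e_k\in\cn$ be the tensor product of $1$ with the projection on the first
$k$ basis vectors. Let $\cj$ be the norm closure of $\bigcup_k e_k\cn e_k$, and
let
$$\cl=\{T\in\cn\ |\ T\cj+\cj T\subseteq\cj\}.$$
These are the algebras of compact and of adjointable operators on the standard
Hilbert $N$-module. We will use the facts that $\{e_k\}$ is an approximate unit
for $\cj$ and that $\cj\cn\cj\subseteq\cj$.

The inclusion $\cj\subset\ck$ is proper. A diagonal matrix of nonzero
projections in $N$ with summable traces lies in $\cl\cap\ck$ but not in $\cj$.

\subsection{\bf Representations And Correspondences}

A {\bf representation} is a $*$-homomorphism $\pi:M\to\cn$, not necessarily
unital. It is automatically normal (Lemma A.1). We put
$\cn_\pi=\pi(1)\cn\pi(1)$ and write $\cc_\pi$ for the commutant of $\pi(M)$ in
$\cn_\pi$. Two representations $\pi,\pi'$ are {\bf equivalent} if
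$\pi'=V\pi(\cdot)V^*$ for some $V\in\cn$ with $V^*V=\pi(1)$. We call $\pi$
{\bf irreducible} if $\cc_\pi$ is one-dimensional. Direct sums are formed using
a unitary $\ell^2\oplus\ell^2\to\ell^2$.

If $\sigma,\sigma',\rho$ are finite then
$\cc_{\sigma\oplus\sigma'\oplus\rho}$ is a finite von Neumann algebra, and so
its projections satisfy cancellation. Hence $[\sigma]=[\sigma']$ in
$\Emb(M,N)$ only if $\sigma$ and $\sigma'$ are equivalent. For a projection
$Q\in\cc_\pi$ of finite trace we write $[Q]$ for the class of $\pi(\cdot)Q$.

A finite representation $\sigma$ gives the $M$-$N$ correspondence
$\sigma(1)L^2(\cn)e_1$, whose dimension over $N$ is $\dim\sigma$. Every
correspondence of finite dimension over $N$ arises in this way, uniquely up to
equivalence. Composition of embeddings becomes the relative tensor product
\cite{Co2,JS}. For a third factor $P$ this gives an associative bilinear
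product
$$\Emb(M,N)\times\Emb(N,P)\to\Emb(M,P).\eqno(2.1)$$

\subsection{\bf Breuer-Fredholm Modules And Kasparov Modules}

\begin{defn}
An {\bf odd Breuer-Fredholm module} for $M$ is a pair $(\pi,F)$, where $\pi$ is
a representation and $F=F^*\in\cn_\pi$ satisfies
$$\pi(1)-F^2\in\ck,\qquad [F,\pi(x)]\in\ck\quad(x\in M).\eqno(2.2)$$
An {\bf even} module has in addition a self-adjoint $\Gamma\in\cc_\pi$ with
$\Gamma^2=\pi(1)$ and $\Gamma F=-F\Gamma$. We then put
$\Gamma_\pm=\frac12(\pi(1)\pm\Gamma)$. A module is {\bf degenerate} if the
operators in (2.2) vanish. It is a {\bf Kasparov module} if $\pi(M)$, $F$ and
$\Gamma$ lie in $\cl$ and the operators in (2.2) lie in $\cj$.
\end{defn}

In \cite{CP} the prefix ``pre-'' is used when $F^2\neq1$; we omit it.

\begin{defn}
A {\bf homotopy} is a bounded family $(\pi_t,F_t,\Gamma_t)$, $t\in[0,1]$, of
Kasparov modules such that $\pi_t(x)$, $F_t$ and $\Gamma_t$ are strictly
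continuous in $t$ and the operators in (2.2) are norm continuous in $t$, for
each $x\in M$. In the odd case $\Gamma_t$ is omitted.
\end{defn}

Strict continuity of $T_t$ means that $T_tJ$ and $JT_t$ are norm continuous for
each $J\in\cj$. The groups $KK^0(M,N)$ and $KK^1(M,N)$ consist of the even and
odd Kasparov modules modulo homotopy and unitary equivalence over $\cl$. This
agrees with the usual definition by countably generated Hilbert modules
\cite{K,Bl}. To see this, apply the stabilization theorem over $N$ or over
$C([0,1],N)$, compress by $\pi(1)$, and take the self-adjoint part of $F$.

We need two elementary facts, which do not require separability. Degenerate
Kasparov modules have class zero, and perturbing $F$ by an element of $\cj$
does not change the class.

Every finite representation is equivalent to one, $\sigma$, with values in
$\cj$. A partial isometry between two of these lies in $\cj\cn\cj\subseteq\cj$.
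So $\sigma\mapsto(\sigma,0,\sigma(1))$ defines a homomorphism
$$j:\Emb(M,N)\to KK^0(M,N).$$
This is the map of Theorem A.

\subsection{\bf Spectral Flow}

Let $\{F_t\}$ be a norm continuous path of self-adjoint Breuer-Fredholm
operators, and put $P_t=\chi_{[0,\infty)}(F_t)$. Choose a partition $\{t_i\}$
such that $\|P_s-P_t\|_{ess}<1/2$ on each subinterval. Then the projections
$$A_i=P_{t_i}\wedge(1-P_{t_{i-1}}),\qquad B_i=P_{t_{i-1}}\wedge(1-P_{t_i})$$
have finite trace, and the {\bf spectral flow} is
$$sf(\{F_t\})=\sum_i\big(\tau(A_i)-\tau(B_i)\big).\eqno(2.3)$$
By \cite{Ph} it is additive along paths and invariant under homotopies with
fixed endpoints. In $B(H)$ the same formula gives the classical spectral flow.

\section{\bf THE INDEX OF AN INTERTWINER}

Fix a representation $\pi$ and projections $P_+,P_-\in\cc_\pi$. We call
$T\in P_-\cc_\pi P_+$ {\bf essentially unitary} if $P_+-T^*T$ and $P_--TT^*$
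lie in $\ck$.

Let $T=V|T|$ be the polar decomposition, so that $V\in\cc_\pi$. By the
functional calculus, $P_+-V^*V$ and $\big||T|-V^*V\big|$ are both dominated by
$|P_+-T^*T|$. Hence $P_+-V^*V$ has finite trace and $T-V\in\ck$. Similarly
$P_--VV^*$ has finite trace. We define
$$\Ind T=[P_+-V^*V]-[P_--VV^*]\in\Emb(M,N).$$
The dimension of this class is Breuer's index of $T$.

\begin{prop}
If $T,T'\in P_-\cc_\pi P_+$ are essentially unitary and $\|T-T'\|_{ess}<1/3$,
then $\Ind T=\Ind T'$.
\end{prop}

\begin{proof}[\bf Proof]
Let $V$ and $W$ be the polar parts of $T$ and $T'$. As $\|V-W\|_{ess}<1/3$, the
projection
$$E=\chi_{[1/3,\infty)}(|V-W|)\vee(P_+-V^*V)\vee(P_+-W^*W)$$
has finite trace. It lies in $\cc_\pi$ and $E\leq P_+$.

Put $G=P_+-E$. Both $V$ and $W$ are isometric on the range of $G$, and
$\|(V-W)G\|\leq1/3$. So the projections $P_--VGV^*$ and $P_--WGW^*$ are at
distance at most $2/3$, and are therefore equivalent in $\cc_\pi$. We have
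orthogonal decompositions
\begin{eqnarray*}
E&=&(P_+-V^*V)+(V^*V-G),\\
P_--VGV^*&=&(P_--VV^*)+V(V^*V-G)V^*.
\end{eqnarray*}
They give $\Ind T=[E]-[P_--VGV^*]$. In the same way
$\Ind T'=[E]-[P_--WGW^*]$.
\end{proof}

\section{\bf THE CLASSIFICATION, BREUER-FREDHOLM CASE}

Suppose that $G\in\cn_\pi$ commutes with $\pi(M)$ modulo $\ck$. Proposition A.4
provides a canonical operator $G^\natural\in\cc_\pi$ with
$G-G^\natural\in\ck$. The map $G\mapsto G^\natural$ is linear and bounded and
fixes $\cc_\pi$. It commutes with taking adjoints and with conjugation by
unitaries of $\cc_\pi$. In particular, if $(\pi,F,\Gamma)$ is an even module
then so is $(\pi,F^\natural,\Gamma)$.

\begin{defn}
The {\bf index} of an even Breuer-Fredholm module is
$$\Ind(\pi,F,\Gamma)=\Ind(\Gamma_-F^\natural\Gamma_+)\in\Emb(M,N).$$
\end{defn}

By Proposition 3.1 we may use here any operator in $\cc_\pi$ which differs from
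$F$ by an element of $\ck$. Thus the index is additive and vanishes on
degenerate modules. It is unchanged by equivalence and by perturbations from
$\ck$. Since $F\mapsto F^\natural$ is continuous, it is also constant along
norm continuous paths of operators $F$.

The next lemma is stated for both of our algebras of compact operators.

\begin{lemma}
Let $\mathcal I$ be $\ck$ or $\cj$. Let $F=F^*\in\cc_\pi$ satisfy
$\pi(1)-F^2\in\mathcal I$. Then there are a self-adjoint
$\tilde F\in\cc_\pi$ and a projection $Q\in\cc_\pi\cap\mathcal I$ with
$$F-\tilde F\in\mathcal I,\qquad \tilde F^2=\pi(1)-Q.$$
If $\Gamma$ anticommutes with $F$, then it anticommutes with $\tilde F$ and
commutes with $Q$.
\end{lemma}

\begin{proof}[\bf Proof]
We use the functional calculus in $\cn_\pi$. Let
$g(\lambda)=\lambda/|\lambda|$ for $|\lambda|>1/2$, and $g(\lambda)=0$
otherwise. Put $\tilde F=g(F)$ and $Q=\chi_{[-1/2,1/2]}(F)$.

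The functions $\lambda-g(\lambda)$ and $\chi_{[-1/2,1/2]}(\lambda)$ are bounded
in modulus by $2|1-\lambda^2|$. So with $h=|\pi(1)-F^2|^{1/2}\in\mathcal I$,
both $F-\tilde F$ and $Q$ lie in $h\cn h\subseteq\mathcal I$. The last
assertion holds because $g$ is odd.
\end{proof}

In the even case, $(\pi,\tilde F,\Gamma)$ is the direct sum of a degenerate
module and the module $(\pi(\cdot)Q,0,\Gamma Q)$. We denote the latter by
$\langle\sigma_+,\sigma_-\rangle$, where $\sigma_\pm=\pi(\cdot)\Gamma_\pm Q$.
Its index is $[\sigma_+]-[\sigma_-]$. In the odd case $(\pi,\tilde F+Q)$ is
degenerate.

\begin{thm}
Every odd Breuer-Fredholm module for $M$ is a $\ck$-perturbation of a
degenerate module. Two even modules have the same index if and only if, after
degenerate modules are added to them, one is equivalent to a
$\ck$-perturbation of the other. Every element of $\Emb(M,N)$ is an index.
\end{thm}

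\begin{proof}[\bf Proof]
Apply Lemma 4.2 to $F^\natural$. By the remarks above, it remains only to
consider two modules $\langle\sigma_+,\sigma_-\rangle$ and
$\langle\rho_+,\rho_-\rangle$ with the same index. By cancellation,
$\sigma_+\oplus\rho_-$ is equivalent to $\rho_+\oplus\sigma_-$. Hence the
modules
$$\langle\sigma_+,\sigma_-\rangle\oplus\langle\rho_-,\rho_-\rangle
\quad\text{and}\quad
\langle\rho_+,\rho_-\rangle\oplus\langle\sigma_-,\sigma_-\rangle$$
are equivalent. A module $\langle\rho,\rho\rangle$ becomes degenerate when the
operator $0$ is replaced by the flip of the two summands, and this flip lies in
$\ck$.
\end{proof}

\section{\bf THE CLASSIFICATION, KASPAROV CASE}

The following two results are proved in Appendix B.

\begin{prop}
Let $\pi$ be a representation with $\pi(M)\subseteq\cl$. Let $G=G^*\in\cn_\pi$
satisfy $[G,\pi(M)]\subseteq\cj$. Then there is a self-adjoint
$L\in\cj\cap\cn_\pi$ with $G-L\in\cc_\pi$.
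\end{prop}

\begin{prop}
Let $\pi_n$ be representations, and let $G_n\in\cn_{\pi_n}$ commute with
$\pi_n(M)$ modulo $\ck$. If $\|[G_n,\pi_n(x)]\|\to0$ for each $x\in M$, then
$\|G_n-G_n^\natural\|\to0$.
\end{prop}

\begin{rems*}
One might try to obtain Proposition 5.2 by applying \cite{PR} to the direct sum
of the $\pi_n$. This fails because the blocks of a block diagonal operator in
$\ck$ need not tend to zero in norm. The same phenomenon separates $\cj$ from
$\ck$ in Proposition 5.1.
\end{rems*}

\begin{cor}
Let $\sigma_n$ and $\sigma$ be finite representations such that
$\|\sigma_n(x)-\sigma(x)\|\to0$ for each $x\in M$. Then $\sigma_n$ is
equivalent to $\sigma$ for all large $n$.
\end{cor}

\begin{proof}[\bf Proof]
Take $\pi_n=\sigma_n\oplus\sigma$ and
$$G_n=\left(\begin{array}{cc}0&\sigma_n(1)\sigma(1)\\0&0\end{array}\right).$$
The only nonzero entry of $[G_n,\pi_n(x)]$ is
$\sigma_n(1)\sigma(x)-\sigma_n(x)\sigma(1)$, which tends to zero. Let $T_n$ be
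the upper right entry of $G_n^\natural$. It intertwines $\sigma$ and
$\sigma_n$, and $\|T_n-\sigma_n(1)\sigma(1)\|\to0$ by Proposition 5.2. Thus
$\|T_n^*T_n-\sigma(1)\|$ and $\|T_nT_n^*-\sigma_n(1)\|$ tend to zero. When both
are less than $1$, the polar part of $T_n$ is an equivalence.
\end{proof}

\begin{thm}
The index is constant along any homotopy of even Kasparov modules.
\end{thm}

\begin{proof}[\bf Proof]
Let $(\pi_t,F_t,\Gamma_t)$ be the homotopy, and let $t_n\to s$. It suffices to
show that the index at $t_n$ equals the index at $s$ for large $n$.

We first normalize the module at $s$. Apply Proposition 5.1 to $F_s$, keep only
the odd part of the perturbation, and then apply Lemma 4.2 with
$\mathcal I=\cj$. This gives an odd self-adjoint $L\in\cj\cap\cn_{\pi_s}$ and a
projection $Q\in\cj$ such that
$$F_s-L\in\cc_{\pi_s},\qquad (F_s-L)^2=\pi_s(1)-Q.$$
Put $L_t=\frac12(\pi_t(1)L\pi_t(1)-\Gamma_tL\Gamma_t)$. By strict continuity
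this is a norm continuous path in $\cj$. It is odd for $\Gamma_t$, and $L_s=L$.
Replacing $F_t$ by $F_t-L_t$ gives a homotopy with the same indices. So we may
assume that $L=0$.

We write $\pi_n,F_n,\Gamma_n$ for the data at $t_n$. For each $x\in M$ the
commutators $[F_n,\pi_n(x)]$ converge in norm to $[F_s,\pi_s(x)]=0$. By
Proposition 5.2, $\|F_n-F_n^\natural\|\to0$. Hence
$$h_n=\pi_n(1)-(F_n^\natural)^2\to Q\quad\text{in norm}.$$
It follows that the projections $Q_n=\chi_{(1/2,\infty)}(h_n)$ converge to $Q$
in norm. They lie in $\cc_{\pi_n}\cap\ck$ and commute with $F_n^\natural$ and
$\Gamma_n$. On the range of $\pi_n(1)-Q_n$ we have $(F_n^\natural)^2\geq1/2$.

So $F_n^\natural(\pi_n(1)-Q_n)$ lies in $\cc_{\pi_n}$, differs from $F_n$ by an
element of $\ck$, and has kernel projection $Q_n$. Therefore the indices at
$t_n$ and at $s$ are
$$[Q_n^+]-[Q_n^-]\quad\text{and}\quad[Q^+]-[Q^-],$$
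where $Q_n^\pm=\frac12(Q_n\pm\Gamma_nQ_n)$ and
$Q^\pm=\frac12(Q\pm\Gamma_sQ)$.

Since $Q\in\cj$, strict continuity gives $Q_n^\pm\to Q^\pm$ in norm, and then
$$\|\pi_n(x)Q_n^\pm-\pi_s(x)Q^\pm\|\to0\qquad(x\in M).$$
By Corollary 5.3, $[Q_n^\pm]=[Q^\pm]$ for large $n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
By Theorem 5.4 the index defines a homomorphism $KK^0(M,N)\to\Emb(M,N)$.
Clearly $\Ind\circ j$ is the identity, so $j$ is injective.

Given a Kasparov module, we apply Proposition 5.1 (keeping the odd part of the
perturbation in the even case) and then Lemma 4.2 with $\mathcal I=\cj$. This
changes $F$ only by an element of $\cj$. An even module becomes the sum of a
degenerate Kasparov module and a module $\langle\sigma_+,\sigma_-\rangle$ in
which $\sigma_\pm$ take values in $\cj$. Its class is
$j([\sigma_+]-[\sigma_-])$, so $j$ is surjective. An odd module becomes
degenerate after we add $Q\in\cj$, so $KK^1(M,N)=0$.

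The last assertion of the theorem is the cancellation property of Section 2.2.
\end{proof}

\begin{cor}
$KK^0(M,N)\neq0$ if and only if $M$ embeds in an amplification of $N$. The
elements of $\operatorname{Out}(M)$ have linearly independent classes in
$KK^0(M,M)$.
\end{cor}

\begin{proof}[\bf Proof]
A nonzero finite representation has positive dimension. Distinct outer
automorphisms are inequivalent irreducible representations, and the
multiplicity of each in a finite representation is an additive invariant.
\end{proof}

For example, let $R$ be the hyperfinite $II_1$ factor. By \cite{Co1},
$KK^0(M,R)=0$ unless $M\cong R$, even though $K_0(M)=K_0(R)=\real$.

\section{\bf $KK$-EQUIVALENCE AND THE JONES INDEX}

The general existence theorem for Kasparov products assumes that the first
algebra is separable. The product with the class of a homomorphism is always
defined, however, by pulling back. By Theorem A such classes generate our
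groups. So between $II_1$ factors the product exists and is (2.1). We say that
$M$ and $N$ are {\bf $KK$-equivalent} if $KK^0(M,N)$ has an invertible element.

Let $H$ be an $M$-$N$ correspondence of finite dimension over $N$. We write
$H^f$ for the closed span of those sub-bimodules which have finite dimension
over $M$ as well. A bounded bimodule map does not increase dimensions.
Therefore $H\mapsto H^f$ is additive and $(H\ominus H^f)^f=0$. We obtain an
endomorphism $x\mapsto x^f$ of $\Emb(M,N)$.

\begin{lemma}
For $x\in\Emb(M,N)$ and $y\in\Emb(N,P)$ we have $(xy)^f=x^fy^f$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $H$ and $K$ be correspondences of finite right dimension. Left dimension is
multiplicative, so $H^f\otimes_NK^f\subseteq(H\otimes_NK)^f$. After splitting
off $H^f$ and $K^f$, it remains to show that if $(H\otimes_NK)^f\neq0$ then
both $H^f\neq0$ and $K^f\neq0$.

Replacing $N$ and $P$ by amplifications does not affect which dimensions are
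finite. So we may assume that $M\subseteq N\subseteq P$ are unital inclusions,
with $H=L^2(N)$ and $K=L^2(P)$. Then $H\otimes_NK=L^2(P)$. Let $L$ be a nonzero
$M$-$P$ sub-bimodule of finite dimension over $M$. It has the form $rL^2(P)$
for a projection $r\in M'\cap P$. As a left $M$-module it is generated by
finitely many vectors $\xi_1,\dots,\xi_m$.

The orthogonal projection $e:L^2(P)\to L^2(N)$ is an $M$-$N$ bimodule map, and
$e(r)\neq0$ because $r$ has nonzero trace. So the closure of $e(L)$ is a
nonzero sub-bimodule of $H^f$.

The closed span of $NL$ is a nonzero $N$-$P$ sub-bimodule of $K$. As a left
$N$-module it is generated by $\xi_1,\dots,\xi_m$. So it lies in $K^f$.
\end{proof}

\begin{thm}
Suppose that $x\in KK^0(M,N)$ and $y\in KK^0(N,M)$ satisfy $xy=1_M$. Then $M$
and $N$ are virtually isomorphic.
\end{thm}

\begin{proof}[\bf Proof]
By Theorem A and the lemma, $x^fy^f=1_M\neq0$. So $x^f\neq0$, and there is a
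nonzero $M$-$N$ correspondence of finite dimension on both sides. The
associated embedding $M\to N^t$ has finite index.
\end{proof}

\begin{cor}
Let $M$ and $N$ be $KK$-equivalent.\\
(1) If $N$ is hyperfinite then $M\cong N$.\\
(2) If every finite index $M$-$M$ correspondence is a multiple of $L^2(M)$,
then $M$ and $N$ are stably isomorphic.
\end{cor}

\begin{proof}[\bf Proof]
(1) The factor $M$ embeds in $R^t\cong R$, and we apply \cite{Co1}.\\
(2) Let $X$ be an irreducible finite index $M$-$N$ correspondence. Then
$X\otimes_N\overline X$ contains $L^2(M)$ exactly once, and so equals it. Thus
$X$ has index one, which means that the embedding $M\to N^t$ is onto.
\end{proof}

Factors satisfying the hypothesis of (2) were constructed by Vaes \cite{V}.

Stably isomorphic factors are clearly $KK$-equivalent. To finish the proof of
Theorem B we need two examples. Both use a theorem of Falgui\`eres and Raum
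\cite{FR}: every rigid tensor $C^*$-category with simple unit and finitely many
irreducible objects is equivalent to the category of {\it all} finite index
correspondences of some $II_1$ factor with separable predual.

\begin{prop}
There are $II_1$ factors which are $KK$-equivalent but not stably isomorphic.
There are $II_1$ factors which are virtually isomorphic but not
$KK$-equivalent.
\end{prop}

\begin{proof}[\bf Proof]
There is a subfactor whose principal and dual graphs are $E_8$ \cite{I}. Choose
$N$ whose category of finite index correspondences is the even part of this
subfactor. The $Q$-system of the subfactor then defines an inclusion
$N\subset M$ with the same standard invariant \cite{L,Ma}. Let $X$ be $L^2(M)$,
regarded as an $N$-$M$ correspondence.

Label $E_8$ as a path $v_1,\dots,v_7$, with a further vertex $v_8$ joined to
$v_5$. This tree has exactly one perfect matching, namely $v_1v_2$, $v_3v_4$,
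$v_5v_8$, $v_6v_7$. So its $4\times4$ bipartite adjacency matrix has
determinant $\pm1$.

Let $\Lambda_{MN}$, $\Lambda_{NN}$ and $\Lambda_{MM}$ be the free abelian
groups on the irreducible correspondences of the indicated types in the
standard invariant. The maps
$$W\mapsto XW:\Lambda_{MN}\to\Lambda_{NN},\qquad
W\mapsto WX:\Lambda_{MN}\to\Lambda_{MM}$$
are given by the adjacency matrices of the principal and dual graphs. Both are
therefore onto. So $X$ has a right inverse and a left inverse, and the
inclusion $N\subset M$ is a $KK$-equivalence.

Suppose that $Z$ were an $N$-$M$ correspondence of index one. Then
$Z\otimes_M\overline X$ would be an irreducible $N$-$N$ correspondence of
statistical dimension $d=2\cos(\pi/30)\approx1.99$. By the choice of $N$ it
would be one of $v_1,v_3,v_5,v_7$. But their statistical dimensions are
$$1,\qquad d^2-1\approx2.96,\qquad d^4-3d^2+1\approx4.78,\qquad
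\frac{d^4-3d^2+1}{d^2-1}\approx1.62 .$$
So $M$ and $N$ are not stably isomorphic.

For the second example, choose $N$ whose category is that of
$\ints/2$-graded Hilbert spaces, with irreducible objects $1$ and $g$. Let
$N\subset M$ be the inclusion of index two given by the $Q$-system $1\oplus g$,
and define $X$ as before. Then $X\overline X=1+g$ and $gX=X$. Any finite index
$N$-$M$ correspondence $Z$ is contained in $(Z\overline X)X$, so it is a
multiple of $X$.

Hence for $x\in\Emb(N,M)$ and $y\in\Emb(M,N)$ we have $x^f=aX$ and
$y^f=b\overline X$, with $a,b\in\ints$. By Lemma 6.1,
$(xy)^f=ab(1+g)\neq1$. So $xy\neq1$.
\end{proof}

Theorem B now follows from Theorem 6.2, Corollary 6.3 and Proposition 6.4.

\section{\bf SPECTRAL FLOW AND THE JLO COCYCLE}

Let $\pi:M\to\cn$ be unital. Let $\cf_\pi$ be the space of self-adjoint
Breuer-Fredholm operators in $\cn$ which commute with $\pi(M)$ modulo $\ck$,
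with the norm topology. By Proposition A.4, the formula
$$(s,F)\mapsto(1-s)F+sF^\natural\eqno(7.1)$$
is a deformation retraction of $\cf_\pi$ onto $\cf_\pi\cap\cc_\pi$.

For each class $\sigma$ of irreducible finite subrepresentations, let
$z_\sigma$ be the supremum of the projections $Q\in\cc_\pi$ with
$[Q]=[\sigma]$. These projections are minimal and mutually equivalent in
$\cc_\pi$. So the $z_\sigma$ are orthogonal central projections, and
$z_\sigma\cc_\pi\cong B(H_\sigma)$ for a Hilbert space $H_\sigma$. Under this
isomorphism $\tau$ becomes $\dim\sigma\cdot\operatorname{Tr}$, and
$z_\sigma\cc_\pi\cap\ck$ becomes the ideal of ordinary compact operators. We
put $z_0=1-\sum_\sigma z_\sigma$.

\begin{thm}
Let $\{F_t\}_{t\in[0,1]}$ be a path in $\cf_\pi$ with $F_1=u^{-1}F_0u$ for a
unitary $u\in\cc_\pi$. Then $\{z_\sigma F_t^\natural\}$ is a path of
self-adjoint Fredholm operators on $H_\sigma$. If $n_\sigma\in\ints$ is its
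classical spectral flow, then
$$sf(\{F_t\})=\sum_\sigma n_\sigma\dim\sigma+sf(\{z_0F_t^\natural\}).$$
The series converges absolutely. The last term is computed in $z_0\cn z_0$, and
it vanishes if every finite subrepresentation of $\pi$ is a direct sum of
irreducible ones.
\end{thm}

\begin{proof}[\bf Proof]
Apply (7.1) to the path. The two sides $t=0$ and $t=1$ of the resulting square
are conjugate by $u$, so they have the same spectral flow. By homotopy
invariance and additivity, $sf(\{F_t\})=sf(\{F_t^\natural\})$.

For the path $\{F_t^\natural\}$, the projections $A_i$ and $B_i$ of (2.3) lie
in $\cc_\pi$. If $z$ is a central projection of $\cc_\pi$, the same partition
serves for $\{zF_t^\natural\}$ and gives
$$sf(\{zF_t^\natural\})=\sum_i\big(\tau(zA_i)-\tau(zB_i)\big).$$
We sum this over $z=z_0$ and $z=z_\sigma$. The sum converges absolutely because
$A_i$ and $B_i$ have finite trace.

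The Calkin algebra of $H_\sigma$ embeds isometrically in $\cn/\ck$. So
$z_\sigma F_t^\natural$ is Fredholm on $H_\sigma$, and the term for $z_\sigma$
is $n_\sigma\dim\sigma$. Under the final hypothesis, $z_0$ annihilates every
projection of finite trace in $\cc_\pi$, and in particular $A_i$ and $B_i$.
\end{proof}

Theorem C is the case $u=1$. Each $n_\sigma$ is a homotopy invariant of the
loop, since $F\mapsto F^\natural$ is continuous.

\begin{rems*}
Let $M\subseteq N$ be a subfactor with trivial relative commutant. Every $N$
contains a hyperfinite one \cite{Po1}. For $\pi(x)=x\otimes1$ we have
$\cc_\pi=1\otimes B(\ell^2)$. So (7.1) retracts $\cf_\pi$ onto the space of
ordinary self-adjoint Fredholm operators studied by Atiyah and Singer
\cite{AS}. The type $II$ spectral flow of every loop in $\cf_\pi$ is then an
integer, namely the intersection number of the retracted loop.
\end{rems*}

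\begin{cor}
Let $\ca$ be a $C^*$-algebra containing $M$ as a unital subalgebra. Let
$(\cn,D)$ be an odd unbounded $\theta$-summable Breuer-Fredholm module for
$\ca$, in the sense of \cite{CP}. Suppose that the finite subrepresentations of
$M$ in $\cn$ are direct sums of irreducible ones. Let $u\in\ca$ be a unitary
which commutes with $M$, preserves the domain of $D$, and has $[D,u]$ bounded.
Then the JLO series
$$\frac1{\sqrt\pi}\sum_{k=0}^\infty(-1)^kk!\int_{\Delta_{2k+1}}
\tau\big(u^{-1}e^{-t_0D^2}[D,u]e^{-t_1D^2}[D,u^{-1}]\cdots
[D,u]e^{-t_{2k+1}D^2}\big)\,dt$$
has the sum $\sum_\sigma n_\sigma\dim\sigma$, with integers $n_\sigma$ as in
Theorem 7.1. In particular it vanishes if $M$ has no nonzero finite
subrepresentation.
\end{cor}

\begin{proof}[\bf Proof]
Let $D_t=D+tu^{-1}[D,u]$ and $F_t=D_t(1+D_t^2)^{-1/2}$. By Theorem 10.8 of
\cite{CP}, the sum of the series is $sf(\{F_t\})$. By Section 2.4 and Corollary
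6.3 of that paper, $F_0$ commutes with $\ca$ modulo $\ck$, and $\{F_t\}$ is a
continuous path in $F_0+\ck$. So the path lies in $\cf_\pi$. As
$F_1=u^{-1}F_0u$, Theorem 7.1 applies.
\end{proof}

\appendix

\section{\bf NORMALITY AND AVERAGING}

The first lemma goes back to Feldman and Fell \cite{FF}. We include the short
proof.

\begin{lemma}
Every $*$-homomorphism $\pi:M\to\cn$ is normal.
\end{lemma}

\begin{proof}[\bf Proof]
The algebra $\cn$ acts on a separable Hilbert space $H$, so $B(H)$ has a
faithful normal state $\omega$. Let $\pi_s$ be the singular part of $\pi$
(\cite{T}, III.2.14). The positive functional $\omega\circ\pi_s$ is singular,
so it vanishes on some nonzero projection (\cite{T}, III.3.8). That projection
is in the kernel of $\pi_s$. As $M$ is a simple $C^*$-algebra, $\pi_s=0$.
\end{proof}

We use the theorem of Popa and R\u{a}dulescu in the following form.

\begin{thm}[\cite{PR}]
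Let $B$ be a $II_1$ subfactor of a semifinite factor $\mathcal M$. Let
$\mathcal K_{\mathcal M}$ be the norm-closed ideal generated by the finite
projections of $\mathcal M$. Then every derivation
$B\to\mathcal K_{\mathcal M}$ has the form $x\mapsto[K,x]$ with
$K\in\mathcal K_{\mathcal M}$.
\end{thm}

\begin{lemma}
Let $B\subseteq\cn$ be a von Neumann subalgebra with unit $p$. There is a
linear, contractive, $*$-preserving map $E_B$ from $p\ck p$ to $B'\cap p\ck p$
with the following property: $E_B(K)$ lies in the weakly closed convex hull
$C(K)$ of $\{uKu^*\ |\ u\in U(B)\}$. The map commutes with conjugation by
unitaries of $B'\cap p\cn p$. For every $T\in\cn$,
$$\|T(K-E_B(K))\|\leq\sup_{u\in U(B)}\|T[K,u]\|.\eqno(A.1)$$
\end{lemma}

\begin{proof}[\bf Proof]
Suppose first that $\tau(K^*K)<\infty$. Let $E_B(K)$ be the orthogonal
projection of $K$ on the vectors of $L^2(p\cn p)$ which are fixed under
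conjugation by $U(B)$. It is the element of least $2$-norm in the closed convex
hull of the orbit of $K$. Thus it is a $2$-norm limit of operators of norm at
most $\|K\|$, and such a limit is also a weak limit. So $E_B(K)\in C(K)$ and
$\|E_B(K)\|\leq\|K\|$. Having finite $2$-norm, $E_B(K)$ lies in $\ck$. The
algebraic properties are clear.

Operators of finite $2$-norm are norm dense in $p\ck p$, so $E_B$ extends by
continuity. By weak compactness, every point of $C(K')$ is within $\|K-K'\|$ of
$C(K)$. Hence $E_B(K)\in C(K)$ for all $K$.

Finally $K-uKu^*=[K,u]u^*$, and closed balls are convex and weakly closed. This
gives (A.1).
\end{proof}

For a representation $\pi$ and $G\in\cn_\pi$ we put
$$d(G)=\sup_{u\in U(M)}\|[G,\pi(u)]\|\leq2\|G\|.$$

\begin{prop}
Let $G\in\cn_\pi$ commute with $\pi(M)$ modulo $\ck$. There is a unique
decomposition $G=G^\natural+K$ with $G^\natural\in\cc_\pi$, $K\in\ck$ and
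$E_{\pi(M)}(K)=0$. It satisfies $\|K\|\leq d(G)$. The map $G\mapsto G^\natural$
is linear and bounded and fixes $\cc_\pi$. It commutes with taking adjoints and
with conjugation by unitaries of $\cc_\pi$.
\end{prop}

\begin{proof}[\bf Proof]
We may assume $\pi\neq0$. By Lemma A.1, $\pi(M)$ is a $II_1$ subfactor of
$\cn_\pi$. Theorem A.2 gives $K_0\in\ck\cap\cn_\pi$ with $G-K_0\in\cc_\pi$.

Write $E=E_{\pi(M)}$. This map fixes each $Z\in\cc_\pi\cap\ck$, because
$C(Z)=\{Z\}$. So $K=K_0-E(K_0)$ has the required properties, and is the only
operator that has them. The estimate is (A.1) with $T=1$. The remaining
assertions follow from uniqueness.
\end{proof}

\section{\bf ESTIMATES IN SMALL CORNERS}

Fix mutually orthogonal projections $p_1,p_2,\dots$ in $M$, where $p_j$ has
trace $2^{-j}$. For each $j$ choose partial isometries $v_{j,i}\in M$,
$1\leq i\leq2^j$, with
$$v_{j,i}^*v_{j,l}=\delta_{il}\,p_j,\qquad\sum_iv_{j,i}v_{j,i}^*=1.$$
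Let $\pi$ be a representation. In the formulae below we write $x$ for $\pi(x)$.
The map
$$\Phi_j(S)=\sum_iv_{j,i}Sv_{j,i}^*\qquad(S\in p_j\cn p_j)$$
is a $*$-homomorphism, and so is contractive. If $S$ commutes with $p_jMp_j$
then $\Phi_j(S)\in\cc_\pi$. Indeed, for $x\in M$,
$$\Phi_j(S)x=\sum_{i,l}v_{j,i}S(v_{j,i}^*xv_{j,l})v_{j,l}^*
=\sum_{i,l}v_{j,i}(v_{j,i}^*xv_{j,l})Sv_{j,l}^*=x\Phi_j(S).$$

Let $E_j$ be the map of Lemma A.3 for the subalgebra $\pi(p_jMp_j)$. For
$K\in\ck\cap\cn_\pi$ we put
$$Z_j(K)=\Phi_j(E_j(p_jKp_j)),\qquad D_j(K)=p_jKp_j-E_j(p_jKp_j).$$

\begin{lemma}
(1) We have $Z_j(K)\in\cc_\pi$ and $\|Z_j(K)\|\leq\|K\|$. Moreover
$$K-Z_j(K)=\sum_i[K,v_{j,i}]v_{j,i}^*+\Phi_j(D_j(K)).$$
(2) For $T\in\cn$,
$$\|TD_j(K)\|\leq\sup_{u\in U(p_jMp_j)}\|T[p_jKp_j,u]\|.$$
(3) Let $u_j\in U(p_jMp_j)$ for $j$ in some set of indices, and let
$x=\sum u_j$, the sum converging strongly in $M$. Then for these $j$,
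$$p_j[K,x]p_j=[p_jKp_j,u_j].$$
\end{lemma}

\begin{proof}[\bf Proof]
For (1), note that
$K-\Phi_j(p_jKp_j)=\sum_i(Kv_{j,i}-v_{j,i}K)v_{j,i}^*$. Part (2) is (A.1). Part
(3) holds because $p_jx=xp_j=u_j$.
\end{proof}

Part (1) says that, apart from finitely many commutators, the distance from $K$
to the commutant is detected in a single corner. There is no loss depending on
the size of that corner. Part (3) lets one element of $M$ test all the corners
at once.

\begin{proof}[\bf Proof of Proposition 5.2]
Put $K_n=G_n-G_n^\natural$, and form $Z_j(K_n)$ and $D_j(K_n)$ using $\pi_n$.
The operators $K_n$ and $G_n$ have the same commutators with $\pi_n(M)$. By
Proposition A.4 and Lemma B.1(1), for every $j$,
\begin{eqnarray*}
\|K_n\|&\leq&d(K_n)\;\leq\;2\|K_n-Z_j(K_n)\|\\
&\leq&2\sum_i\|[G_n,\pi_n(v_{j,i})]\|+2\|D_j(K_n)\|.
\end{eqnarray*}
For fixed $j$, the finite sum tends to zero as $n\to\infty$.

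Suppose that $\|K_n\|>4c>0$ for infinitely many $n$. Then we can choose
$n_1<n_2<\cdots$ with $\|D_j(K_{n_j})\|>c$. By Lemma B.1(2) there are unitaries
$u_j\in p_jMp_j$ with
$$\|[\pi_{n_j}(p_j)K_{n_j}\pi_{n_j}(p_j),\pi_{n_j}(u_j)]\|>c.$$
Let $x=\sum_ju_j\in M$. By Lemma B.1(3), $\|[G_{n_j},\pi_{n_j}(x)]\|>c$ for
every $j$. This contradicts the hypothesis.
\end{proof}

For Proposition 5.1 we measure the failure of an operator to lie in $\cj$ by
$$\nu(T)=\lim_{k\to\infty}\|(1-e_k)T\|\qquad(T\in\cn).$$
The sequence is decreasing. So $\nu$ is a seminorm, it is dominated by the
norm, and it vanishes on $\cj\cn$.

\begin{lemma}
Suppose that $\pi(M)\subseteq\cl$, and that $K\in\ck\cap\cn_\pi$ satisfies
$[K,\pi(M)]\subseteq\cj$. Then $\nu(K-Z_j(K))\to0$ as $j\to\infty$.
\end{lemma}

\begin{proof}[\bf Proof]
Write $D_j=D_j(K)$. For every $k$,
$$\Phi_j(D_j)=\sum_iv_{j,i}e_kD_jv_{j,i}^*+\Phi_j\big(p_j(1-e_k)D_j\big).$$
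Each term of the first sum lies in $\cj\cn$, since $v_{j,i}e_k\in\cj$. The last
term has norm at most $\|(1-e_k)D_j\|$. So $\nu(\Phi_j(D_j))\leq\nu(D_j)$. The
commutators in Lemma B.1(1) lie in $\cj$, and therefore
$\nu(K-Z_j(K))\leq\nu(D_j)$.

Suppose that $\nu(D_j)>c>0$ for all $j$ in an infinite set. For each such $j$
we have $p_je_j\in\cj$, so we can choose $k_j$ with
$\|(1-e_{k_j})p_je_j\|\leq1/j$. Since $\|(1-e_{k_j})D_j\|>c$, Lemma B.1(2)
gives a unitary $u_j\in p_jMp_j$ with
$$\|(1-e_{k_j})[p_jKp_j,u_j]\|>c.$$
Let $x=\sum u_j$ and $J=[K,x]$. By hypothesis $J\in\cj$. Using Lemma B.1(3) and
writing $J=e_jJ+(1-e_j)J$, we obtain
$$c<\|(1-e_{k_j})p_jJp_j\|\leq\frac{\|J\|}{j}+\|(1-e_j)J\|.$$
The right side tends to zero, which is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Proposition 5.1]
We first claim that for every $\epsilon>0$ there is a self-adjoint
$L'\in\cj\cap\cn_\pi$ with
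$$\|L'\|\leq2d(G),\qquad d(G-L')\leq\epsilon.$$
Let $K=G-G^\natural$. It is self-adjoint, and $\|K\|\leq d(G)$. By Lemma B.2 we
can choose $j$, and then $k$, so that $S=K-Z_j(K)$ satisfies
$\|(1-e_k)S\|\leq\epsilon/4$. We have $\|S\|\leq2d(G)$ and $G-S\in\cc_\pi$.

As $S$ is self-adjoint, $\|S-e_kSe_k\|\leq\epsilon/2$. Put
$L'=\pi(1)e_kSe_k\pi(1)\in\cj$. Then $\|S-L'\|\leq\epsilon/2$, and so
$d(G-L')=d(S-L')\leq\epsilon$. This proves the claim.

The operator $G-L'$ again satisfies the hypotheses of the proposition. So we
can choose self-adjoint $L_1,L_2,\dots\in\cj\cap\cn_\pi$ successively, with
$$d(G-L_1-\cdots-L_n)\leq2^{-n},\qquad\|L_{n+1}\|\leq2^{1-n}.$$
The series $L=\sum_nL_n$ converges in $\cj$, and $d(G-L)=0$. Since $M$ is
spanned by its unitaries, $G-L\in\cc_\pi$.
\end{proof}

\end{document}
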